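# The exact Padé order of two-locus sampling distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a neutral two-locus model, the probability of a sample is a rational function of the recombination rate $\rho$. Jenkins and Song deduced that it equals a Padé approximant of some finite order, which they left undetermined. For diallelic loci we find the least such order exactly, for every sample, every pair of mutation matrices and all mutation rates off an algebraic curve. For $K\le L$ alleles we find its sharp growth rate. The largest order required by a sample of size $n$ is $O(n^{\kappa})$, where $\kappa=5K-7$ if $K=L$ and $\kappa=4K+L-6$ if $K<L$, and almost every mutation model attains this rate.

## 1. Introduction

Many methods for estimating recombination rates rest on the two-locus sampling distribution $q(\mathbf n)$, the stationary probability of drawing a sample with configuration $\mathbf n$. No general closed form is known. Jenkins and Song (2009, 2010) approached it through the expansion
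$$q(\mathbf n)=q_0(\mathbf n)+\frac{q_1(\mathbf n)}{\rho}+\frac{q_2(\mathbf n)}{\rho^2}+\cdots \tag{1.1}$$
and computed its first terms. The first-order term has since been extended to many loci [Bhaskar and Song (2012)] and explained by couplings [Jenkins, Fearnhead and Song (2015), Alberti (2023)].

Jenkins and Song (2012) showed how to compute every coefficient of (1.1). They also proved that the $[U/V]$ Padé approximant equals $q(\mathbf n)$ once $U$ and $V$ reach some integer $U_0(\mathbf n)$. Their theorem gives no value for this integer. For a sample of size $n$, with $K$ and $L$ alleles at the two loci, counting the unknowns in the moment equations gives $U_0=O(n^{KL-1})$. We know of no better general upper bound in the literature, and of no lower bound that grows with $n$. This leaves two questions.

1. At two diallelic loci, what is the least $U_0$ for a given sample?
2. For arbitrary $K$ and $L$, how fast does it grow with $n$?

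We answer both. For diallelic loci, Theorem 4.1 identifies the denominator of $q(\mathbf n)$ in lowest terms. With asymmetric mutation at generic rates, every sample of $n$ fully typed gametes has
$$U_0=\frac{n(n+1)(2n+1)}6-2n+1 .$$
For arbitrary $K$ and $L$, Theorem 5.1 gives matching upper and lower bounds, with an exponent that is linear in $K$ and $L$. The exponent is 13 for four alleles per locus. For twenty alleles per locus it is 93, whereas $KL-1=399$.

The upper bounds come from a symmetry that splits the moment equations into small blocks. For two alleles these blocks are tridiagonal, and they appear in the model without mutation in Mano (2013, Section 4). Most of our work goes into the lower bounds, where we must show that the block determinants survive cancellation.

Section 2 fixes notation and recalls what we need from earlier work. Section 3 describes the blocks. Sections 4 and 5 state the results for two alleles and for arbitrarily many. Section 6 contains the proofs.

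## 2. Notation and review of previous work

### 2.1. Two loci

Loci $A$ and $B$ carry $K$ and $L$ selectively neutral alleles, where $2\le K\le L$. A *model* consists of mutation rates $\theta_A,\theta_B>0$ and irreducible stochastic matrices $P^A,P^B$, whose stationary laws we denote by $\pi^A,\pi^B$. Put $Q^A=\theta_A(P^A-I)$ and $Q^B=\theta_B(P^B-I)$. Ascending factorials are written $(x)_m$.

In a sample $\mathbf n=(\mathbf a,\mathbf b,\mathbf c)$, the three components count the gametes typed at $A$ only, at $B$ only and at both loci. Let $n$ be the total number of gametes, and let $n_A$ and $n_B$ be the numbers typed at $A$ and at $B$. Write $X=(X_{ij})$ for the haplotype frequencies and $\phi$ for expectation under the stationary Wright–Fisher diffusion. Then
$$q(\mathbf n)=\phi\Big(\prod_iX_{i\cdot}^{a_i}\prod_jX_{\cdot j}^{b_j}\prod_{i,j}X_{ij}^{c_{ij}}\Big).$$

Let $\mathcal G$ be twice the generator, so that $\phi\circ\mathcal G=0$, and put $\langle f,g\rangle=\sum_{i,j}f(i)g(j)X_{ij}$. On a product of such factors, $\mathcal G$ is the sum of the following replacements, over all ordered pairs of factors and all single factors:
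$$\begin{aligned}\langle f,g\rangle\langle f',g'\rangle&\mapsto\langle ff',gg'\rangle-\langle f,g\rangle\langle f',g'\rangle,\\ \langle f,g\rangle&\mapsto\langle Q^Af,g\rangle+\langle f,Q^Bg\rangle+\rho\big(\langle f,1\rangle\langle1,g\rangle-\langle f,g\rangle\big).\end{aligned}\tag{2.1}$$

### 2.2. Padé approximants

Jenkins and Song (2012, Lemma 4.1) show that $q(\mathbf n)$ is rational, with numerator and denominator of equal degree, both in $\rho$ and in $1/\rho$.

**Definition 2.1.** The *Padé order* $U_0(\mathbf n)$ is this common degree, when $q(\mathbf n)$ is written in lowest terms.

The $[U/V]$ approximant of (1.1) is therefore exact if and only if $U,V\ge U_0$. The staircase sequence $[0/0],[0/1],[1/1],\dots$ first becomes exact when it uses $q_0,\dots,q_{2U_0}$.

### 2.3. The second-order term for two alleles

Let $K=L=2$, $\alpha=\theta_A(P^A_{12}+P^A_{21})$ and $p=\pi_1^A$. The marginal of $\mathcal G$ at locus $A$ is $\mathcal A=x(1-x)\partial_x^2+\alpha(p-x)\partial_x$, with stationary law $\mathrm{Beta}(\alpha p,\alpha(1-p))$. Define $\beta$ and $\mathcal B$ likewise at locus $B$. Let $F_A(x)=x^r(1-x)^{n_A-r}$ and $F_B(y)$ be the marginal sampling monomials of $\mathbf n$.

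Theorems 2.1 and 3.1 and Table 1 of Jenkins and Song (2012) give
$$q_2(\mathbf n)=\sigma(\mathbf n)+\phi_2(F_AF_B).\tag{2.2}$$
Here $\sigma(\mathbf n)$ is a polynomial in the mutation parameters and in one-locus sampling probabilities, and $\phi_2$ is the coefficient of $\rho^{-2}$ in $\phi$. Their recursion for $q_2(\mathbf a,\mathbf b,\mathbf 0)$ says that, for all polynomials $F(x)$ and $G(y)$,
$$-\phi_2\big((\mathcal A+\mathcal B)FG\big)=4\,\mathbb E[x(1-x)F'']\,\mathbb E[y(1-y)G''],\tag{2.3}$$
where the expectations are taken under the two Beta laws.

## 3. An explicit denominator

### 3.1. Triangular form

Put $k=K-1$ and $l=L-1$. Suppose first that $Q^A$ and $Q^B$ have eigenbases $1,f_1,\dots,f_k$ and $1,g_1,\dots,g_l$, with $Q^Af_r=-\alpha_rf_r$ and $Q^Bg_s=-\beta_sg_s$. We use the coordinates
$$x_r=\langle f_r,1\rangle,\qquad y_s=\langle1,g_s\rangle,\qquad z_{rs}=\langle f_r,g_s\rangle .$$

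A monomial has *weight* $w=(u,v)\in\mathbb N^k\times\mathbb N^l$ if $f_r$ occurs in $u_r$ of its factors and $g_s$ occurs in $v_s$ of them. Its *bidegree* is $(|u|,|v|)$, where $|\cdot|$ denotes the sum of the entries. Bidegrees are ordered coordinatewise. Let $G_w$ be the span of the monomials of weight $w$, and $\mathcal P_{i,j}$ the span of those of bidegree at most $(i,j)$. The space $\mathcal P_{n_A,n_B}$ does not depend on the bases, and it contains the sampling monomial of $\mathbf n$.

Let $\mathsf d$ multiply a monomial by its total degree, and let $\mathsf m$ multiply it by its degree in $z$. Define the joining and splitting operators
$$\mathsf J=\sum_{r,s}z_{rs}\partial_{x_r}\partial_{y_s},\qquad \mathsf S=\sum_{r,s}x_ry_s\partial_{z_{rs}} .$$
By (2.1), on $G_w$ we have
$$-\mathcal G=\Theta_w+H-\mathsf C,\qquad \Theta_w=\alpha\cdot u+\beta\cdot v,\qquad H=\mathsf d(\mathsf d-1)+\rho(\mathsf m-\mathsf S)-2\mathsf J.\tag{3.1}$$
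The operator $H$ preserves $G_w$. The operator $\mathsf C$ collects the mergers of two factors that share a locus. It lowers the bidegree and does not involve $\rho$, $\alpha$ or $\beta$.

For $\rho\ge0$, the matrix of $H$ on monomials is weakly diagonally dominant by columns. Since $\operatorname{Re}\Theta_w>0$ for $w\ne0$, it follows that
$$\phi=\phi\circ\mathsf C\circ(\Theta_w+H)^{-1}\quad\text{on }G_w,\qquad w\neq0.\tag{3.2}$$

If $Q^A$ or $Q^B$ is not diagonalizable, we use Jordan bases instead. This adds a nilpotent term that commutes with $H$, so the determinants are unchanged. By Cramer's rule, $q(\mathbf n)$ is thus rational in $\rho$ and the entries of $Q^A,Q^B$ jointly, with a denominator that is nonzero for every model and every $\rho\ge0$.

Call the degree in $\rho$ of this joint denominator, in lowest terms, the *generic order* of $\mathbf n$. It bounds $U_0(\mathbf n)$ for every model, and it equals $U_0(\mathbf n)$ off a proper algebraic set of models. It can be computed by treating the eigenvalues and the entries of the eigenvectors as independent complex variables.

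### 3.2. The blocks

The operator $H$ commutes with the action of $GL_k\times GL_l$ on the indices $r$ and $s$. The Cauchy and Pieri rules [Macdonald (1995), Chapter I] give
$$\mathbb C[x,y,z]=\bigoplus_{\mu,\nu}V_\mu\otimes W_\nu\otimes M_{\mu\nu}.\tag{3.3}$$
Here $V_\mu$ and $W_\nu$ are the irreducible representations indexed by partitions with at most $k$ and at most $l$ parts, and $H$ acts on the multiplicity space $M_{\mu\nu}$.

Put $\overline\mu_r=\max(\mu_r,\nu_r)$ and $\underline\mu_r=\min(\mu_r,\nu_r)$. The dimension of $M_{\mu\nu}$ is the number of partitions $\lambda$ with $\overline\mu_{r+1}\le\lambda_r\le\underline\mu_r$ for all $r$. We call such a $(\lambda,\mu,\nu)$ a *triple*, and for $r\le k$ we set
$$p_r^-=\lambda_r-\overline\mu_{r+1},\qquad p_r^+=\underline\mu_r-\lambda_r,\qquad t_r=\overline\mu_1-\lambda_r+r-1 .$$

**Lemma 3.1.** *The space $M_{\mu\nu}$ has a basis $[\lambda]$ on which $\mathsf m=|\lambda|$, $\mathsf d=|\mu|+|\nu|-|\lambda|$ and*
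$$\begin{aligned}\mathsf J[\lambda]&=\sum_rt_rp_r^+\prod_{s\ne r}\Big(1+\frac{p_s^+}{t_r-t_s}\Big)[\lambda+\mathbf e_r],\\ \mathsf S[\lambda]&=\sum_rp_r^-\prod_{s\ne r}\Big(1-\frac{p_s^-}{t_r-t_s}\Big)[\lambda-\mathbf e_r],\end{aligned}\tag{3.4}$$
*where $\mathbf e_r$ is the $r$th unit vector.*

Let $\chi_{\mu\nu}(\rho,\Theta)$ be the determinant of $\Theta+H$ on $M_{\mu\nu}$, and define
$$\tau=2k+\min(k+1,l),\qquad \kappa=\tau+k+l-2=\begin{cases}5K-7,&K=L,\\4K+L-6,&K<L.\end{cases}$$

**Theorem 3.1.** *Suppose that $Q^A$ and $Q^B$ are diagonalizable, and let $\Sigma_{ij}$ be the set of distinct values of $\Theta_w$ in bidegree $(i,j)$. Then a denominator for $q(\mathbf n)$ is*
$$\prod_{(0,0)\ne(i,j)\le(n_A,n_B)}\ \prod_{\Theta\in\Sigma_{ij}}\ \prod_{|\mu|=i,\ |\nu|=j}\chi_{\mu\nu}(\rho,\Theta).$$
*For every model, diagonalizable or not, $U_0(\mathbf n)=O(n^\kappa)$, with a constant depending only on $K$ and $L$. Under parent-independent mutation, $U_0(\mathbf n)=O(n^\tau)$, and $U_0(\mathbf n)\le e^{O(\sqrt n)}$ uniformly in $K$ and $L$.*

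## 4. The exact order for two alleles

Let $K=L=2$. There is then one block in each bidegree $(i,j)$, and we write $\chi_{ij}$ for its determinant. It is the last term $D_{\min(i,j)}$ of the recurrence
$$D_m=\big[\Theta+(i+j-m)(i+j-m-1)+m\rho\big]D_{m-1}-2m(i-m+1)(j-m+1)\rho\,D_{m-2},$$
started from $D_{-1}=1$ and $D_{-2}=0$. For example, $\chi_{22}(\rho,0)=8(\rho^2+13\rho+18)$.

**Lemma 4.1.** *For $i,j\ge2$, the polynomial $\chi_{ij}$ is irreducible in $\mathbb C[\rho,\Theta]$. Its degree in $\rho$ is $\min(i,j)$, and its leading coefficient is $\min(i,j)!\,[\Theta+i(i-1)+j(j-1)]$.*

Let $I_A=\{2,\dots,n_A\}$ if $P^A_{12}\ne P^A_{21}$. If $P^A_{12}=P^A_{21}$, let $I_A$ consist of the even members of this set. Define $I_B$ in the same way.

**Theorem 4.1.** *Fix $P^A$, $P^B$ and any sample $\mathbf n$. For all $\theta_A,\theta_B>0$, the product*
$$\prod_{i\in I_A}\prod_{j\in I_B}\chi_{ij}(\rho,i\alpha+j\beta)\tag{4.1}$$
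*is a denominator for $q(\mathbf n)$. For all $(\theta_A,\theta_B)$ off an algebraic curve, it is the denominator in lowest terms, and*
$$U_0(\mathbf n)=\sum_{i\in I_A}\sum_{j\in I_B}\min(i,j).$$

Off the curve, the poles of $q(\mathbf n)$ are exactly the zeros of (4.1). The series (1.1) therefore converges when $\rho$ exceeds their largest modulus, and diverges when $\rho$ is smaller.

For 20 fully typed gametes, the theorem gives $U_0=2831$ under asymmetric mutation and $U_0=770$ under symmetric mutation. Some exceptional rates are unavoidable. If $\alpha=\beta$, the factors indexed by $(i,j)$ and $(j,i)$ coincide, and induction on $i+j$ in (3.2) shows that only one of them is needed. The value 770 then drops to at most 440.

## 5. The sharp growth rate for any number of alleles

**Theorem 5.1.** *For all $2\le K\le L$ there are positive constants $C_1,C_2,n_0$ such that, for Lebesgue-almost every model and all $n\ge n_0$,*
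$$C_1n^\kappa\le\max_{\mathbf n\text{ of size }n}U_0(\mathbf n)\le C_2n^\kappa .$$
*The upper bound holds for every model. The lower bound holds already for samples of the form $(\mathbf 0,\mathbf 0,\mathbf c)$.*

The true order could fall below the bound of Theorem 3.1 in three ways: blocks could share eigenvalues, their determinants could cancel from all moments, or a given sample could see only a few of the poles. The next three lemmas deal with these in turn. In them, $l\ge2$ and all constants depend only on $k$ and $l$.

We regard the eigenvalues of $H$ as germs of algebraic functions at $\rho=+\infty$. List them with multiplicity, over all the spaces $M_{\mu\nu}$ with $|\mu|,|\nu|\le n$.

**Lemma 5.1.** *After $O(n^{\tau-1})$ entries are deleted from this list, each germ occurs $O(1)$ times for each value of $|\mu|+|\nu|$.*

Fix a small $\eta>0$. Call a weight $w=(u,v)$ *admissible* if its entries have greatest common divisor 1 and
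$$|u_r-n/(5k)|\le\eta n,\qquad |v_s-3n/(5l)|\le\eta n\qquad\text{for all }r,s .$$
Treat the mutation parameters as variables. An irreducible factor $\chi$ of $\det(\Theta+H|_{G_w})$ is *active for $w$* if $\chi(\rho,\Theta_w)$ divides the reduced denominator of $\phi(T)$ for some monomial $T\in G_w$. The eigenvalues $E$ with $\chi(\rho,-E)=0$ are then also called active.

**Lemma 5.2.** *If $\eta$ is small enough, $n$ is large and $w$ is admissible, then the active eigenvalues of $H$ on $G_w$ have total multiplicity at least $\lfloor\eta n\rfloor^{kl}$.*

**Lemma 5.3.** *Under the same assumptions, let $\chi$ be active for $w$. Then $\chi(\rho,\Theta_w)$ divides the reduced denominator of $q(\mathbf 0,\mathbf 0,\mathbf c)$ for at least a fixed positive fraction of the configurations $\mathbf c$ of size $n$.*

Beyond the diallelic case we obtain the growth rate, but not an exact formula. We have also not determined whether the smaller exponent $\tau$ is sharp for parent-independent mutation when $L>2$.

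## 6. Proofs

### 6.1. Proof of Lemma 3.1

Assume that $M_{\mu\nu}\neq0$, and identify it with the space of highest-weight vectors of weight $(\mu,\nu)$. View $x$ as a column and $y$ as a row.

Factor $z=\Lambda\delta\Lambda'$. Here $\Lambda$ is lower unitriangular, $\delta$ is a $k\times l$ diagonal matrix with entries $\delta_r$, and $\Lambda'$ is upper unitriangular with the last $l-k$ rows of the identity. Put
$$\tilde x=\Lambda^{-1}x,\qquad\tilde y=y\Lambda'^{-1},\qquad\Delta_r=\delta_1\cdots\delta_r,\qquad\xi_r=\sum_{s\le r}\tilde x_s\tilde y_s/\delta_s .$$
Up to sign, $\Delta_r$, $\Delta_{r-1}\tilde x_r$, $\Delta_{r-1}\tilde y_r$ and $\Delta_r\xi_r$ are minors of $\left(\begin{smallmatrix}0&y\\x&z\end{smallmatrix}\right)$ that use initial rows and columns of $z$. They are therefore highest-weight vectors.

With $n_r=\underline\mu_r-\overline\mu_{r+1}$, let
$$\Psi=\prod_{r\le k}\Delta_r^{n_r}\prod_{r:\,\mu_r>\nu_r}(\Delta_{r-1}\tilde x_r)^{\mu_r-\nu_r}\prod_{r:\,\nu_r>\mu_r}(\Delta_{r-1}\tilde y_r)^{\nu_r-\mu_r}.$$
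The products $\Psi\prod_r\xi_r^{h_r}$ with $0\le h_r\le n_r$ are independent elements of $M_{\mu\nu}$. By dimension, they form a basis.

The derivation $\mathsf S$ sends $\Delta_r$ to $\Delta_r\xi_r$ and kills the other three minors. Also $\mathsf J=\sum_r\delta_r\partial_{\tilde x_r}\partial_{\tilde y_r}$. Write $\partial_r=\partial/\partial\xi_r$ and $\vartheta_r=\xi_r\partial_r$. On the polynomial in $\xi$ that multiplies $\Psi$, we then have $\mathsf m=\sum_r(\underline\mu_r-\vartheta_r)$ and
$$\mathsf S=\sum_r\xi_r(n_r-\vartheta_r),\qquad\mathsf J=\sum_{r,s}\xi_{\min(r,s)}\partial_r\partial_s+\sum_r\Big(r+\sum_{s\le r}|\mu_s-\nu_s|\Big)\partial_r.\tag{6.1}$$

Put $A_r=\underline\mu_r-r$ and $B_r=\overline\mu_{r+1}-r$. The entries of
$$E^{(r)}=\begin{pmatrix}B_r+\vartheta_r&\xi_r(n_r-\vartheta_r)\\\partial_r&A_r-\vartheta_r\end{pmatrix}$$
define the irreducible $\mathfrak{gl}_2$-module of highest weight $(A_r,B_r)$. Let $T(\zeta)=(\zeta+E^{(k)})\cdots(\zeta+E^{(1)})$.

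We use Theorems 3.8 and 3.9 of Molev (2006). Suppose that the strings $\{B_r,\dots,A_r-1\}$ are pairwise disjoint and nonadjacent, which holds here because $A_{r+1}<B_r$. Then the tensor product of these modules has a basis $v_\gamma$, indexed by the integer vectors with $B_r\le\gamma_r\le A_r$, such that
$$T_{22}(\zeta)v_\gamma=\prod_s(\zeta+\gamma_s)\,v_\gamma,\qquad T_{21}(-\gamma_r)v_\gamma=v_{\gamma+\mathbf e_r},$$
$$T_{12}(-\gamma_r)v_\gamma=-\prod_s(A_s-\gamma_r+1)(B_s-\gamma_r)\,v_{\gamma-\mathbf e_r}.$$
Vectors with indices out of range are zero.

Write $T_{21}(\zeta)=T'\zeta^{k-1}+T''\zeta^{k-2}+\cdots$. Multiplying out and comparing with (6.1) gives
$$\mathsf J=T''+T'\Big(\overline\mu_1-1-\sum_sE^{(s)}_{22}\Big),$$
and shows that $\mathsf S$ is the coefficient of $\zeta^{k-1}$ in $T_{12}(\zeta)$.

Set $\gamma_r=\lambda_r-r$. The formula for $T_{22}$ gives $\mathsf m=|\lambda|$. Lagrange interpolation at the points $-\gamma_r$ gives
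$$\mathsf Jv_\gamma=\sum_r\frac{t_r\,v_{\gamma+\mathbf e_r}}{\prod_{s\ne r}(t_r-t_s)},\qquad\mathsf Sv_\gamma=\sum_r\frac{T_{12}(-\gamma_r)v_\gamma}{\prod_{s\ne r}(t_r-t_s)}.$$
The rescaling $v_\gamma=\prod_{r,s}\prod_{h=B_r}^{\gamma_r-1}(A_s-h)\,[\lambda]$, in which no factor vanishes, turns these formulas into (3.4). ∎

### 6.2. Proof of Theorem 3.1

By (3.3), the two inner products in the statement form a common denominator for all the inverses in (3.2) of bidegree $(i,j)$. The first claim follows by induction on the bidegree.

The degree of $\chi_{\mu\nu}$ is at most $\dim M_{\mu\nu}$. In a triple, $\lambda$ and $\mu$ have at most $k$ parts, and $\nu$ has at most $\min(k+1,l)$ parts. There are therefore $O(n^\tau)$ triples with $|\mu|,|\nu|\le n$. Since $|\Sigma_{ij}|=O(n^{k+l-2})$, the generic order is $O(n^\kappa)$, and this bounds $U_0$ for every model.

Under parent-independent mutation, all the $\alpha_r$ are equal and so are all the $\beta_s$, whence $|\Sigma_{ij}|=1$. The uniform bound follows because there are $e^{O(\sqrt n)}$ partitions of size at most $n$. ∎

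### 6.3. Proof of Lemma 4.1

We test a possible factor by summing perturbation coefficients over its roots. Djakov and Mityagin (2006) use this principle for other tridiagonal families.

Assume that $2\le i\le j$, and put $N=i+j$. For $\rho\ge0$ the block has real simple eigenvalues $E_0<\dots<E_i$. Indeed, for $\rho>0$ it is tridiagonal with positive off-diagonal products, and $E_m(0)=(j+m)(j+m-1)$.

Write the elements of the block as $x^iy^jF(\zeta)$, where $\zeta=z/(xy)-1$. Then
$$H\zeta^m=(m\rho+s_m)\zeta^m-b_m\zeta^{m+1}-m(m-1)(4\zeta^{m-1}+\zeta^{m-2}),\tag{6.2}$$
with
$$s_m=i(i-1)+j(j-1)+(2N+3)m-5m^2,\qquad b_m=2(i-m)(j-m).$$
Thus $E_m=m\rho+\sum_{a\ge0}e_a(m)\rho^{-a}$, where $e_0(m)=s_m$. This gives the degree and leading coefficient of $\chi_{ij}=\prod_m(\Theta+E_m)$.

*Step 1: $e_a(m)$ is a polynomial in $m$ of degree exactly $a+2$.* Let $F=\zeta^m+O(1/\rho)$ be the eigenfunction, and expand $R=\zeta F'/F=\sum_aR_a\rho^{-a}$. Then $R_0=m$, and every later $R_a$ is a Laurent polynomial in $\zeta$ with no constant term. The eigenvalue equation reads
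$$\rho R-E_m=W\,(R^2-R+\zeta R')-2(N-1)(1+\zeta)R-N(N-1)+2ij(1+\zeta),$$
where $W=\zeta^{-2}+4\zeta^{-1}+5+2\zeta$.

The coefficient of $\rho^{-a}$ determines both $R_{a+1}$ and $e_a$. By induction, they are polynomials in $m$ of degree at most $a+2$. Their coefficients of $m^{a+2}$, marked by bars, satisfy
$$\bar R_{a+1}-\bar e_a=W\sum_{h=0}^a\bar R_h\bar R_{a-h},\qquad\bar R_0=1 .$$
Hence every $\bar R_a$ has nonnegative coefficients, and its coefficient of $\zeta$ is positive for $a\ge1$. Taking constant terms gives $\bar e_a<0$.

*Step 2: the relations imposed by a factor.* A factor of $\chi_{ij}$ has the form $\prod_{m\in S}(\Theta+E_m)$ for a fixed set $S\subseteq\{0,\dots,i\}$. Both $\sum_SE_m$ and $\sum_SE_m^2$ are then polynomials in $\rho$. Comparing their expansions at infinity with their values at zero, we see that each of the polynomials
$$e_a\ \ (a\ge1),\qquad\varphi_1=e_0-E_m(0),\qquad\varphi_2=e_0^2+2me_1-E_m(0)^2$$
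sums to zero over $S$. For the same reason, each sums to zero over $\{0,\dots,i\}$.

For each such polynomial $\varphi$ we can therefore write
$$\sum_{h=0}^m\varphi(h)=(m+1)(i-m)\hat\varphi(m),\qquad\deg\hat\varphi=\deg\varphi-1 .$$
Summation by parts shows that $\hat\varphi$ is killed by the functional
$$\mathcal F(g)=\sum_{m=0}^{i-1}\big(1_S(m)-1_S(m+1)\big)(m+1)(i-m)\,g(m).$$

*Step 3: $\mathcal F=0$.* Second- and third-order perturbation theory in (6.2) give
$$\sum_{h\le m}e_1(h)=-4m(m+1)b_m,$$
$$\sum_{h\le m}e_2(h)=4m(m+1)b_m(s_{m+1}-s_m)-\tfrac12(m+1)b_m\big[(m+2)b_{m+1}-mb_{m-1}\big].$$
Consequently,
$$\begin{aligned}\hat\varphi_1&=2m+i-1,\\ \hat e_1&=-8m(j-m),\\ \hat e_2&=-4(j-m)\big[23m^2-6(N-1)m+(i-1)(j-1)\big],\\ \hat\varphi_2&=8m^3+(i-6j+7)m^2+(3i^2+2ij+4j^2-2i-10j-1)m\\&\qquad+(i-1)(i^2-i+2j^2-2j).\end{aligned}$$

Consider the linear map
$$g\mapsto\Big(\text{coefficient of }m^3\text{ in }g,\ \ \frac{g(0)}{i-1}-\frac{g(j)}{2j+i-1}\Big).$$
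It kills the independent polynomials $\hat\varphi_1$ and $\hat e_1$. It sends $\hat e_2$ to $(92,-4j(j-1))$ and $\hat\varphi_2$ to $(8,-j(i+j+1))$. These two vectors have determinant $-4j(23i+15j+31)\neq0$. The four polynomials therefore span all polynomials of degree at most 3.

By Step 1, the remaining $\hat e_a$ supply one polynomial of each higher degree. Thus $\mathcal F$ kills every polynomial, so $1_S$ is constant and the factor is trivial. ∎

### 6.4. Proof of Theorem 4.1

The monomials with $u=1$ span an invariant subspace on which $\mathcal G$ is invertible, so $\phi$ vanishes on them. If $p=1/2$, then $f_1^2$ is constant, and the same argument applies to the monomials with $u$ odd. The same statements hold at locus $B$.

The blocks of bidegree $(i,0)$ and $(0,j)$ are the scalars $i(i-1+\alpha)$ and $j(j-1+\beta)$. By (3.2), the product of these scalars with (4.1) is a denominator for $q(\mathbf n)$ in $\mathbb C[\rho,\alpha,\beta]$. This proves the first claim.

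By Lemma 4.1, the factors in (4.1) are irreducible. Their leading coefficients in $\rho$ are multiples of the pairwise nonproportional affine functions
$$\Lambda_{ij}=i(i-1+\alpha)+j(j-1+\beta).$$
If the factor indexed by $(i,j)$ cancelled, no coefficient in (1.1) could have a pole along $\Lambda_{ij}=0$. We show that $q_2$ has one.

The Jacobi polynomial $Y_i={}_2F_1(-i,i+\alpha-1;\alpha p;x)$ satisfies $\mathcal AY_i=-i(i-1+\alpha)Y_i$. Write $F_A=\sum_i\gamma_iY_i$ and $\omega_i=\mathbb E[x(1-x)Y_i'']$. Let $\gamma_j'$ and $\omega_j'$ be the corresponding quantities at locus $B$. By (2.2) and (2.3),
$$q_2=\sigma+4\sum_{i,j\ge2}\frac{\gamma_i\omega_i\,\gamma_j'\omega_j'}{\Lambda_{ij}},$$
and $\sigma$ has only one-locus poles. It suffices to prove that, for $i\in I_A$, neither $\omega_i$ nor $\gamma_i$ vanishes identically in $\alpha$.

Put $a_1=\alpha p$ and $a_2=\alpha(1-p)$. For large $\alpha$, two integrations by parts give
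$$\omega_i=a_1(a_1-1)\,\mathbb E[Y_i/x]+a_2(a_2-1)\,\mathbb E[Y_i/(1-x)].$$
By Rodrigues' formula, this is a nonzero multiple of $(a_2+1)_{i-1}+(-1)^i(a_1+1)_{i-1}$. It is therefore nonzero for $i\in I_A$.

The Hahn polynomials $h_i(r)={}_3F_2(-i,i+\alpha-1,-r;\alpha p,-n_A;1)$ are orthogonal for the beta-binomial law, and the mean of $h_i$ under $\mathrm{Bin}(n_A,x)$ is $Y_i(x)$. Expanding the indicator of $r$ in this basis shows that $\gamma_i$ is a nonzero multiple of $h_i(r)$.

If $(i-1)p\notin\mathbb Z$, then $h_i(r)=1$ at $\alpha=1-i$. This covers the case $p=1/2$, in which $i$ is even.

Suppose instead that $(i-1)p\in\mathbb Z$. Then $p\ne1/2$, so neither $ip$ nor $(i+1)p$ is an integer. At $\alpha=-i$ we have $h_i(r)=1-r/(n_Ap)$. If this vanishes, then $n_Ap=r$ is an integer, so $n_A\ne i+1$. At $\alpha=-i-1$ we then have
$$h_i(r)=\frac{(i-1)(n_A-i-1)(1-p)}{(i+1)\big((i+1)p-1\big)(n_A-1)}\ne0 .$$

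Thus no factor of (4.1) cancels. The resultant in $\rho$ of (4.1) and the numerator is a nonzero polynomial in $(\alpha,\beta)$, and there is no cancellation off its zero set. ∎

### 6.5. Proof of Lemma 5.1

We show that finitely many coefficients in the expansion of an eigenvalue nearly determine its triple.

*Step 1: the expansion.* Make the monomials orthogonal, with squared norm equal to the product of the factorials of their exponents. Then $\mathsf J^*=\mathsf S$. Put $\epsilon=\sqrt{2/\rho}$. Conjugating $H/\rho$ by $\epsilon^{\mathsf m}$ gives $\mathsf m-\epsilon(\mathsf J+\mathsf S)+\frac12\epsilon^2\mathsf d(\mathsf d-1)$. A further conjugation by the unitary operator $e^{\epsilon(\mathsf J-\mathsf S)}$ gives the analytic Hermitian family
$$\tilde H=\mathsf m+\epsilon^2\big(\tfrac12\mathsf d(\mathsf d-1)-[\mathsf S,\mathsf J]\big)+O(\epsilon^3).$$
Its higher coefficients are polynomials in $\mathsf d$, $\mathsf J$ and $\mathsf S$.

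By (3.4), the off-diagonal entries of $[\mathsf S,\mathsf J]$ cancel in pairs. Its diagonal entry is the sum of the finite residues of
$$\zeta\prod_s\frac{(\zeta-t_s+p_s^+)(\zeta-t_s-p_s^--1)}{(\zeta-t_s)(\zeta-t_s-1)} .$$
The numerator does not depend on $\lambda$. Expansion at infinity therefore shows that, within a block, this entry is $\sum_st_s^2$ plus a function of $\sum_st_s$.

Now treat the values $d,p^\pm,t$ at a base point $\lambda$ as indeterminates, where $d$ is the value of $\mathsf d$. Let (3.4) act on the symbols $[\lambda+h]$, $h\in\mathbb Z^k$. There is a unique formal eigenvector $[\lambda]+O(\epsilon)$ of $\tilde H$ whose coefficient at $[\lambda]$ is 1. To solve for its coefficient at $h\neq0$, one divides a term of order $\epsilon^3$ by a series with constant term $\sum_sh_s$. If that sum is zero, one divides instead by $\epsilon^2\sum_s(2h_st_s-h_s^2)$, which is nonzero. Only finitely many $h$ occur at each order.

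Changing the sign of $\epsilon$ amounts to conjugation by $(-1)^{\mathsf m}$, so the eigenvalue is even in $\epsilon$. The corresponding formal eigenvalue of $H$ is thus
$$\rho|\lambda|+d(d-1)+\mathcal E,\qquad\mathcal E=\sum_{a\ge0}e_a\rho^{-a},\qquad e_a\in\mathbb Q(t)[d,p^-,p^+].\tag{6.3}$$

If $p_s^\pm=0$ for all $s\ne r$, then the line $\lambda+\mathbb Z\mathbf e_r$ is invariant, and the problem reduces to the case $k=1$. Hence
$$\mathcal E=\sum_r\big(p_r^-\Gamma^-(d,t_r)+p_r^+\Gamma^+(d,t_r)\big)+(\text{terms of degree at least 2 in }p^\pm),\tag{6.4}$$
where $\Gamma^\pm$ are series in $1/\rho$ with polynomial coefficients.

*Step 2: the case $k=1$.* Take $p^\pm\in\mathbb N$ and put $M=(p^--p^+)/2$. The operator $H-\rho|\lambda|-d(d-1)$ is
$$\big[(\rho-2d)h-\rho\sigma_--2t\sigma_+\big]+\big[h(h+1)+2\sigma_+h\big],\qquad h=\sigma_3-M .$$
Here $\sigma_\pm$ and $\sigma_3$ are the standard generators of $\mathfrak{sl}_2$ in spin $(p^-+p^+)/2$. The first bracket is conjugate to $\Omega\sigma_3-(\rho-2d)M$, where
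$$\Omega^2=(\rho-2d)^2+8\rho t .$$

Multiply $\rho$, $d$ and $t$ by a large number $Z$. This multiplies the first bracket by $Z$ and leaves the second unchanged, so $\mathcal E/Z\to M(\Omega-\rho+2d)$.

If $p^-=p^+=p$, then $M=0$, and $\mathcal E$ tends to the mean of the second bracket in the null state of the first. In that state the generators have mean zero. The means of $\sigma_3^2$ and $\sigma_+\sigma_3$ are $4p(p+1)\rho t/\Omega^2$ and $p(p+1)\rho(\rho-2d)/\Omega^2$.

The function $\mathcal E/Z$ is analytic in $(1/\rho,1/Z)$ near the origin, so these limits hold for each coefficient in $1/\rho$. The coefficients are polynomials in $p^\pm$, so we may differentiate at $p^\pm=0$. Under the scaling, we obtain
$$\frac{\Gamma^-}Z\to\frac{\Omega-\rho+2d}2,\qquad\partial_t\Gamma^-\to\frac{2\rho}\Omega,\qquad\Gamma^-+\Gamma^+\to\frac{2\rho(\rho-2d+2t)}{\Omega^2}.\tag{6.5}$$

*Step 3: the Jacobian.* Take $0<t_1<\dots<t_k<d$. The $k$ quadratics $\Omega^2(t_r)$ in $\rho$ are pairwise coprime and have simple nonzero roots. At one of the two roots of $\Omega^2(t_r)$, at least, the three functions in (6.5) have singularities with exponents $\frac12$, $-\frac12$ and $-1$. The functions belonging to the other $t_s$ are regular there. The $3k$ functions are therefore linearly independent.

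Now put $p^+=0$ and $p^-=(\delta,\dots,\delta)$ in (6.4). Take first $Z$ large and then $\delta$ small. For some fixed $a_0$, the Jacobian of $(e_0,\dots,e_{a_0})$ with respect to $(p^-,p^+,t)$ then has rank $3k$. A bounded change in the scaled value of $d$ does not affect this conclusion.

Fix the signs of the differences $\mu_r-\nu_r$, which can be done in at most $2^k$ ways. The triples then lie in an affine space of dimension $\tau$. If $k<l$, then $(d,p^-,p^+,t)$ are coordinates on this space. If $k=l\ge2$, then $(p^-,p^+,t)$ are coordinates, and
$$d=t_k+\sum_r(t_k-t_r)+O(1)$$
for bounded $p^\pm$. This is compatible with the choice made above.

In both cases, the rational map $(d,e_0,\dots,e_{a_0})$ has injective differential off a fixed hypersurface. Off that hypersurface its fibres have bounded size.

*Step 4: counting.* Discard the triples that lie on the hypersurface, and those at which a denominator from Step 1 vanishes through order $\epsilon^{2a_0+2}$. Discard also those for which the eigenvector, truncated at that order, leaves the range of $\lambda$. This removes $O(n^{\tau-1})$ triples.

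Each remaining triple gives a vector $[\lambda]+O(\epsilon)$ that solves the eigenvalue equation for $\tilde H$ up to $O(\epsilon^{2a_0+3})$. By Rellich's theorem [Kato (1976), Section II.6], $\tilde H$ has an analytic orthonormal eigenbasis. At $\epsilon=0$, the vector $[\lambda]$ must be orthogonal to every member of this basis whose eigenvalue disagrees with (6.3) through the term $e_{a_0}$.

Since the vectors $[\lambda]$ are independent, the remaining triples can be matched injectively to entries of the list with the same truncated expansions. Delete the unmatched entries. A germ, together with $|\mu|+|\nu|$, determines $|\lambda|$, then $d$, and then $e_0,\dots,e_{a_0}$. Step 3 completes the proof. ∎

### 6.6. Proof of Lemma 5.2

We find many linearly independent residues at $\rho=0$, and then perturb $\rho$. The parameter values used below do not come from a biological model. This is harmless, since being active is a property of a rational function.

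*Step 1: histories.* For $r<k$, let $f_r$ be the indicator of $\{r+1,\dots,K\}$, and let $f_k=1_{\{K\}}-\varepsilon$. Choose the $g_s$ in the same way, with a parameter $\varepsilon'$. In Steps 1 and 2 we use monomials in the indicator functions themselves.

Such a monomial is a collection of *lineages* with labels $(r,s)$, where a zero marks an absent locus. Give the label $(r,s)$ the *mass* $-\alpha_r-\beta_s$, with $\alpha_0=\beta_0=0$. For a collection $T$ of $e$ lineages, put
$$D(T)=e(e-1)-\operatorname{mass}(T).$$

At $\rho=0$, (2.1) expresses $D(T)\phi(T)$ as a sum over two kinds of moves:

- An ordered pair of lineages merges, and their labels combine by coordinatewise maximum.
- An $A$-label $k$ or a $B$-label $l$ is erased, with coefficient $\alpha_k\varepsilon$ or $\beta_l\varepsilon'$ respectively.

Suppose that $T$ has $d$ lineages, one of which is marked and has label $(k,l)$. The coefficient of $\varepsilon\varepsilon'$ in $\phi(T)$ is $\alpha_k\beta_lR(T)/D(T)$, where
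$$R(T)=\sum_{\text{histories}}\ \prod_{T'}\frac1{D(T')} .$$
A *history* is a sequence of moves from $T$ to the empty collection, with exactly one erasure at each locus. The product runs over the nonempty collections $T'$ visited after $T$.

An erasure can occur only when a single lineage carries the locus, and that lineage is the ancestor of the marked one. Every history therefore has $d-1$ mergers and exactly $d$ factors.

Let $\mathcal T_d$ be the set of monomials of weight $w$ and degree $d$ that consist of the marked lineage, $h_{rs}\in[1,\eta n]$ unmarked lineages with each label $(r,s)$ for $r,s\ge1$, and lineages carrying one locus. Then $\sum_d|\mathcal T_d|=\lfloor\eta n\rfloor^{kl}$.

By *column $s$* of $T$ we mean its unmarked two-locus lineages with $B$-label $s$. Let $T^{(s)}$ be $T$ with columns $1,\dots,s$ removed. The size $d_*$ of $T^{(l)}$ is the same throughout $\mathcal T_d$. Both $d$ and $d_*$ equal $0.8n+O(\eta n)$.

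*Step 2: the functions $R(T)$, $T\in\mathcal T_d$, are linearly independent on the hyperplane $\Theta_w=-d(d-1)$.* Suppose that $\sum_{T\in\mathcal S_0}\gamma_TR(T)=0$ there, with $\mathcal S_0\ne\emptyset$ and all $\gamma_T\ne0$. Let $R_s(T)$ be the sum over the histories that pass through $T^{(1)},\dots,T^{(s)}$, with the factors of these $s$ collections omitted.

We construct nonempty sets $\mathcal S_0\supseteq\dots\supseteq\mathcal S_l$ such that the members of $\mathcal S_s$ share their first $s$ columns and
$$\sum_{T\in\mathcal S_s}\gamma_TR_s(T)=0\quad\text{on}\quad\mathcal H_s=\{D(T^{(0)})=\dots=D(T^{(s)})=0\}.\tag{6.6}$$

Assume that this has been done for $s-1$. For $j<s$, let $d_j$ be the size of $T^{(j)}$ for $T\in\mathcal S_{s-1}$. Let $d_s$ be the least size of $T^{(s)}$ over the same set. Write $-\alpha_r=A+\delta_r$ and $-\beta_j=M_j-A$. Begin with $\delta=0$ and
$$M_j=d_{j-1}+d_j-1\quad(j\le s),\qquad M_j=2d_*-1\quad(j>s).$$
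Choose $A$ so that $D(T)=0$, that is,
$$A(|u|-|v|)+\sum_jv_jM_j=d(d-1).$$
This point lies in $\mathcal H_{s-1}$. At it, one-locus lineages have mass $0.8n+O(\eta n)$, and two-locus lineages have mass $1.6n+O(\eta n)$.

Consider a collection $T'$ of $e$ lineages in a history of some $T\in\mathcal S_{s-1}$. If $e\le0.7n$, then every lineage has mass greater than $e-1$, so $D(T')<0$. This covers all collections that follow an erasure.

Otherwise, choose for each lineage of $T'$ a *representative* among its descendants in $T$ that has the same $B$-label. Choose the marked lineage whenever possible. No lineage is lighter than its representative, so
$$D(T')\le\operatorname{mass}(\text{the }d-e\text{ nonrepresentatives})-\sum_{h=e}^{d-1}2h .$$

We have $M_1>\dots>M_s>2d_*-1$. For $j\le s$, the mass $M_j$ is the average of $2h$ over $d_j\le h<d_{j-1}$. The lineages in later columns have mass below $2d_*$, and one-locus lineages have mass below $n$. It follows that $D(T')\le0$. Equality requires that, for some $j\le s$, we have $e=d_j$ and the representatives form $T^{(j)}$.

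Now take small generic $\delta_1<\dots<\delta_k$, and make three adjustments:

1. For $j<s$, adjust $M_j$ to keep $D(T^{(j)})=D(T^{(j-1)})$.
2. Adjust $M_s$ so that the maximum of $D(T^{(s)})-D(T^{(s-1)})$ is zero. The maximum is over those $T\in\mathcal S_{s-1}$ for which $T^{(s)}$ has size $d_s$.
3. Adjust $A$ to restore $D(T)=0$.

By genericity, the maximizers share column $s$. Let them form $\mathcal S_s$.

All the strict inequalities above persist. In the former cases of equality we have $D(T')\le D(T^{(j)})\le0$. The first of these inequalities is strict unless $T'=T^{(j)}$, because mass now increases strictly with the $A$-label.

At this point of $\mathcal H_{s-1}$, every denominator in $R_{s-1}(T)$ is therefore negative, except for $D(T^{(s)})$ with $T\in\mathcal S_s$. That denominator vanishes, is nonconstant on $\mathcal H_{s-1}$, and occurs at most once in each history. Taking the residue along it proves (6.6).

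The set $\mathcal S_l$ has a single member $T$, so (6.6) gives $R_l(T)=0$. The sum $R_l(T)$ is nonempty, since the columns can be merged in turn into the marked lineage. At the last point constructed, its terms are products of equally many negative factors. This is a contradiction.

*Step 3: from residues to eigenvalues.* Since the entries of $w$ are coprime, no nonzero weight of lower bidegree is proportional to $w$. At $\rho=0$, all lower blocks are therefore invertible at a generic point of the hyperplane $\Theta_w=-d(d-1)$. Passing from indicator functions to the eigenbases changes $T$ only by terms of lower bidegree, so it does not change the residue of $\phi(T)$.

By Step 2, we can choose $|\mathcal T_d|$ such points at which the residues of the $\phi(T)$ form a nonsingular matrix. At each point, vary $\alpha_1$ so that $\Theta_w$ traverses a small circle, and integrate $\phi|_{G_w}$ around it. This gives $|\mathcal T_d|$ independent functionals on $G_w$. By continuity, they remain independent for small generic $\rho>0$.

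For such $\rho$, the operator $H$ is diagonalizable, being conjugate to a Hermitian operator as in Section 6.5. If $H\Psi=E\Psi$, then
$$\phi(\Psi)=\frac{\phi(\mathsf C\Psi)}{\Theta_w+E}.$$
All our functionals kill $\Psi$ unless $E$ is active and $-E$ lies inside the circle. The active eigenvalues near $d(d-1)$ thus have total multiplicity at least $|\mathcal T_d|$. Summing over $d$ proves the lemma. ∎

### 6.7. Proof of Lemma 5.3

Let $\psi$ be the leading Laurent coefficient of $\phi|_{\mathcal P_{n,n}}$ along the irreducible hypersurface $\chi(\rho,\Theta_w)=0$. At generic points of this hypersurface, $\psi\ne0$, $\psi(1)=0$ and $\psi\circ\mathcal G=0$. Write $X^{\mathbf c}=\prod_{i,j}X_{ij}^{c_{ij}}$. If $q(\mathbf 0,\mathbf 0,\mathbf c)$ has no pole along the hypersurface, then $\psi(X^{\mathbf c})$ vanishes identically.

Fix generic eigenbases and a generic zero $(\rho,\Theta)$ of $\chi$. Send $(\alpha,\beta)$ to infinity along a generic line in the hyperplane $\Theta_w=\Theta$. Since $2|v|>n$, no other nonzero weight $w'$ in $\mathcal P_{n,n}$ is proportional to $w$. Hence $|\Theta_{w'}|\to\infty$ for all such $w'$.

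Let $\psi_\infty$ be a limit point of $\psi/\|\psi\|$. By (3.1), it vanishes on every $G_{w'}$ with $w'\ne w$. It is therefore a nonzero combination of Taylor coefficients, of order at most $|u|+|v|\le0.9n$, at the point $x=y=z=0$. For generic eigenbases, this point $X_0$ has no zero entry. Thus
$$\psi_\infty(X^{\mathbf c})=X_0^{\mathbf c}\,F(\mathbf c)$$
for a polynomial $F$ of degree at most $0.9n$. The monomials $X^{\mathbf c}$ of degree $n$ span all polynomials of degree at most $n$ on the simplex, so $F$ is nonzero on the hyperplane $|\mathbf c|=n$.

A polynomial of degree at most $n$ on this hyperplane is determined by its values at the nonnegative integer points. Multiplication by $F$ therefore embeds the polynomials of degree at most $0.1n$ in the functions on the support of $F$. That support consequently contains at least $\binom{\lfloor0.1n\rfloor+KL-1}{KL-1}$ of the $\binom{n+KL-1}{KL-1}$ configurations. Each of them has the required pole. ∎

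### 6.8. Proof of Theorem 5.1

The upper bound is part of Theorem 3.1. The lower bound for $K=L=2$ follows from Theorem 4.1, so let $l\ge2$.

The weight multiplicities of $V_\mu$ and $W_\nu$ count Gelfand–Tsetlin patterns with prescribed row sums. Since $\nu$ has at most $k+1$ parts, the number of copies of $M_{\mu\nu}$ in $G_w$ is $O(n^b)$, where
$$b=\sum_{r=1}^{k-1}(r-1)+\sum_{s=1}^{l-1}\min(s-1,k)=kl-\tau+2 .$$
By Lemma 5.2, each admissible weight therefore has at least a constant times $n^{\tau-2}$ active entries of its own bidegree in the list of Lemma 5.1. The number of admissible weights is of order $n^{k+l}$, since primitive lattice points have positive density. This gives at least a constant times $n^\kappa$ pairs consisting of a weight and an active entry.

Each entry belongs to $O(n^{k+l-2})$ pairs, so the deletions in Lemma 5.1 remove only $O(n^{\kappa-1})$ of them. By that lemma, the number of distinct pairs $(w,E)$, with $E$ a germ active for $w$, is still at least a constant times $n^\kappa$.

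Every eigenvalue has the form $m\rho+O(1)$, and only one eigenvalue on each $G_w$ has $m=0$. The degree in $\rho$ of a factor $\chi$ is the number of its eigenvalues with $m\ne0$. Moreover, distinct pairs $(w,\chi)$ give coprime polynomials $\chi(\rho,\Theta_w)$, because admissible weights are pairwise nonproportional. The active polynomials thus have total degree in $\rho$ at least a constant times $n^\kappa$.

By Lemma 5.3 and averaging, some configuration $\mathbf c$ of size $n$ has generic order at least $C_1n^\kappa$. Its Padé order equals its generic order off a proper algebraic set of models. The union of these sets over $n$ has measure zero. ∎
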